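\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ma}{\mathbf}
\newcommand{\x}{\mathbf{x}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\sfl}{\mathsf{\Lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Split binary cubic forms]{A short treatment of the divisor problem
for split binary cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N37 (11P21)}

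\begin{abstract}
We give a short, self-contained proof of Browning's asymptotic formula for
the divisor function summed over a product of three binary linear forms.
Changing one step lowers the exponent in the error term from $\frac74$ to
$\frac32$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\tau(n)$ be the number of positive divisors of a non-zero integer $n$,
and put $\tau(0)=0$. For a cubic form $C\in\ZZ[x_1,x_2]$, the divisor problem
asks for an asymptotic formula for
$$
T(X)=\sum_{1\leq x_1,x_2\leq X}\tau(C(x_1,x_2)).
$$
For irreducible $C$ such a formula was found by Greaves \cite{greaves}, with
error $O(X^{2-\frac1{14}+\ve})$. Daniel \cite{daniel} reduced the error to
$O(X^{2-\frac18+\ve})$ by means of the geometry of numbers.

We are concerned with the case $C=L_1L_2L_3$, where
$L_1,L_2,L_3\in\ZZ[x_1,x_2]$ are pairwise linearly independent linear forms.
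They need not be primitive, and their coefficients may have either sign. All
implied constants may depend on $\ve$ and on these forms. In
\S\S\ref{s:dec}--\ref{s:main} we give a new proof of the following result of
Browning \cite[Theorem~1]{browning}.

\begin{thm}\label{t:1}
There are $c_0,\ldots,c_3\in\RR$, with $c_0>0$, such that for all $\ve>0$
and $X\geq2$ we have
$$
T(X)=\sum_{i=0}^3c_iX^2(\log X)^{3-i}+O(X^{\frac74+\ve}).
$$
\end{thm}

The proof in \cite{browning} builds on work of la Bret\`eche and Browning
\cite{4linear,L1L2Q}. It first estimates the sum of
$\tau(L_1)\tau(L_2)\tau(L_3)$ uniformly in the forms and the region. This
takes a level of distribution lemma adapted from \cite{4linear,daniel}, a case
analysis of local densities at prime powers, a convolution argument and
partial summation. The estimate is then carried over to sublattices by a
change of basis, and $T(X)$ is assembled from the resulting sums. Later work
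on $\prod_i\tau(L_i)$ has used deeper tools for other purposes. Matthiesen
\cite{matthiesen} allows any number of forms, without a power saving, and
Blomer \cite{blomer} uses spectral theory to treat $n-h,n,n+h$ with $h$ in a
short range.

Two things make our proof shorter. First, we write $T(X)$ as one finite sum
of lattice point counts and bound all the errors at once. The forms never
change, so the uniform auxiliary estimate \cite[Theorem~3]{browning} is
neither needed nor reproved. Second, we never compute the determinants of the
lattices. They are expressed through a single subgroup of $(\QQ/\ZZ)^3$, and
the main term then factors into harmonic sums. Primes dividing the resultants
or the contents of the forms need no separate study. Apart from the existence
of a reduced basis for a plane lattice, we assume only the bound
$\tau(n)\ll|n|^\ve$ and the usual estimate for $\sum_{m\leq y}1/m$.

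Several ingredients are borrowed. The hyperbola method is applied to each
factor, as in \cite{browning}. The identity \eqref{eq:BR} is a case of a
Busche--Ramanujan identity of T\'oth \cite[Theorem~3.1]{toth}, who traces its
Dirichlet series form to Kurokawa and Ochiai. It does the job of
\cite[Lemme~10]{L1L2Q}. The idea of summing over short vectors first and then
using the divisor bound comes from Daniel \cite{daniel}, following Greaves.
Our main term has the shape of the singular series familiar from additive
divisor problems; compare \cite[Theorem~2]{blomer}.

The regions in which we count are polygons whose edges have at most five
directions. In \S\ref{s:sharp}, which is not needed for Theorem~\ref{t:1}, we
use this to obtain an improvement that we have not seen in the literature.

\begin{thm}\label{t:2}
Theorem \ref{t:1} holds with the error term $O(X^{\frac32+\ve})$.
\end{thm}

We write $|\vv|$ for the Euclidean norm, $[a,b]$ for the least common
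multiple, and $e(z)=e^{2\pi iz}$. The value of $\ve$ may change from line to
line. For $\ma{h}\in\NN^3$ let
$$
\sfl(\ma{h})=\{\x\in\ZZ^2: h_i\mid L_i(\x)\text{ for }i=1,2,3\},
$$
and for $\ma{a},\ma{m}\in\NN^3$ put $\ma{am}=(a_1m_1,a_2m_2,a_3m_3)$. Let
$\Delta\in\NN$ be the absolute value of the product of the three determinants
$\det(L_i,L_j)$ with $i<j$. Finally, fix $B\geq1$ such that $|L_i(\x)|\leq B$
on $[0,1]^2$ for each $i$.

\section{Decomposition of $T(X)$}\label{s:dec}

Let
$$
F(z_1,z_2,z_3)=1-z_1z_2-z_1z_3-z_2z_3+2z_1z_2z_3,
$$
and let $g:\NN^3\to\ZZ$ be the multiplicative function for which
$g(p^r,p^s,p^t)$ is the coefficient of $z_1^rz_2^sz_3^t$ in $F$. If
$g(\ma{a})\neq0$, then the $a_i$ are square-free and any prime dividing one of
them divides at least two. Also $|g(\ma{a})|\leq\tau(a_i)$ for each $i$. For
non-zero integers $n_i$ we have
\begin{equation}\label{eq:BR}
\tau(n_1n_2n_3)=\sum_{a_i\mid n_i}g(\ma{a})
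\prod_{i=1}^3\tau\Big(\frac{n_i}{a_i}\Big).
\end{equation}
Indeed both sides are multiplicative, and at $(p^r,p^s,p^t)$ the right hand
side is
$$
(r+1)(s+1)(t+1)-rs(t+1)-r(s+1)t-(r+1)st+2rst=r+s+t+1.
$$

Put $w(u)=1_{u>0}+1_{u\geq0}$. Pairing each divisor with its complement shows
that, for $a\in\NN$ and $n\in\ZZ$, the sum
$$
\sum_{\substack{m\in\NN\\ am\mid n}}w(|n|-am^2)
$$
equals $\tau(n/a)$ if $a\mid n$ and $n\neq0$, and vanishes otherwise. Inserting
this into \eqref{eq:BR} gives the exact formula
\begin{equation}\label{eq:exact}
T(X)=\sum_{(\ma{a},\ma{m})\in\cA}g(\ma{a})
\sum_{\x\in\sfl(\ma{am})}W_{\ma{a},\ma{m}}(\x).
\end{equation}
Here $\cA$ is the set of $(\ma{a},\ma{m})\in\NN^3\times\NN^3$ with
$g(\ma{a})\neq0$ and $a_im_i^2\leq BX$ for each $i$, and
$$
W_{\ma{a},\ma{m}}(\x)=1_{(0,X]^2}(\x)\prod_{i=1}^3w(|L_i(\x)|-a_im_i^2).
$$
Each factor $w$ is a sum of the indicator functions of four half-planes. Hence
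$W_{\ma{a},\ma{m}}$ is a sum of the indicator functions of $64$ convex subsets
of $[0,X]^2$, some of which may be empty.

Define
$$
E(\ma{a},\ma{m})=\sum_{\x\in\sfl(\ma{am})}W_{\ma{a},\ma{m}}(\x)
-\frac1{\det\sfl(\ma{am})}\int_{\RR^2}W_{\ma{a},\ma{m}}(\x)\dd\x.
$$
Then \eqref{eq:exact} becomes
\begin{equation}\label{eq:split}
T(X)=I(X)+E(X),
\end{equation}
where $E(X)=\sum_{(\ma{a},\ma{m})\in\cA}g(\ma{a})E(\ma{a},\ma{m})$ and
\begin{align*}
I(X)&=\int_{[0,X]^2}M(|L_1(\x)|,|L_2(\x)|,|L_3(\x)|)\dd\x,\\
M(\ma{t})&=8\sum_{\substack{\ma{a},\ma{m}\in\NN^3\\ a_im_i^2\leq t_i}}
\frac{g(\ma{a})}{\det\sfl(\ma{am})}.
\end{align*}

\section{Theorem \ref{t:1}: error term}\label{s:error}

Our aim here is to show that $E(X)\ll X^{\frac74+\ve}$. We first count the
lattices in \eqref{eq:exact}, and those among them that contain a given
vector. For non-zero $\vv\in\ZZ^2$ let
$$
N(\vv)=\sum_{\substack{(\ma{a},\ma{m})\in\cA\\ \vv\in\sfl(\ma{am})}}|g(\ma{a})|.
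$$

\begin{lem}\label{l:count}
We have
$$
\sum_{(\ma{a},\ma{m})\in\cA}|g(\ma{a})|\ll X^{\frac32+\ve},
\qquad
N(\vv)\ll
\begin{cases}
|\vv|^\ve,&\text{if $C(\vv)\neq0$,}\\
X^{\frac12}|\vv|^\ve,&\text{if $C(\vv)=0$.}
\end{cases}
$$
\end{lem}

\begin{proof}
Given $\ma{a}$, there are
$\lfloor(BX/a_i)^{\frac12}\rfloor\leq(BX/a_i)^{\frac12+\ve}$ choices for
$m_i$. The first bound follows, since
$$
\sum_{\ma{a}\in\NN^3}\frac{|g(\ma{a})|}{(a_1a_2a_3)^{\frac12+\ve}}
\leq\prod_p(1+5p^{-1-2\ve})\ll1.
$$
For the second, note that at most one $L_i(\vv)$ vanishes, so we may suppose
that $n=L_2(\vv)L_3(\vv)\neq0$. If $\vv\in\sfl(\ma{am})$, then
$a_2,m_2,a_3,m_3$ divide $n$, and so does $a_1$ because $a_1\mid a_2a_3$.
Thus these five variables take $O(|\vv|^\ve)$ values, and
$|g(\ma{a})|\leq\tau(n)\ll|\vv|^\ve$. Finally $m_1$ divides $L_1(\vv)$ and is
at most $\sqrt{BX}$. It therefore takes $O(|\vv|^\ve)$ values if
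$L_1(\vv)\neq0$, and $O(X^{\frac12})$ values otherwise.
\end{proof}

The next estimate is classical.

\begin{lem}\label{l:lattice}
Let $\sfl\subset\RR^2$ be a lattice whose shortest non-zero vector has length
$\lambda$, and let $\cR\subseteq[0,X]^2$ be convex. Then, with an absolute
implied constant,
$$
\#(\sfl\cap\cR)=\frac{\vol(\cR)}{\det\sfl}+O\Big(1+\frac X\lambda\Big).
$$
\end{lem}

\begin{proof}
Take a reduced basis, so that $\lambda=|\ma{b}_1|\leq|\ma{b}_2|$ and
$|\ma{b}_1\cdot\ma{b}_2|\leq\frac12\lambda^2$. Then
$|u_1\ma{b}_1+u_2\ma{b}_2|^2\geq\frac12\lambda^2|\ma{u}|^2$. In the coordinates
$\ma{u}$ we are counting integer points in a convex set of area
$\vol(\cR)/\det\sfl$ whose diameter, and hence perimeter, is $O(X/\lambda)$.
The count differs from the area by at most the number of unit squares centred
at integer points that meet the boundary. This number is $O(1+X/\lambda)$.
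\end{proof}

Distinguishing the cases $\lambda>X^{\frac34}$ and $\lambda\leq X^{\frac34}$
in Lemma \ref{l:lattice}, we obtain
$$
E(\ma{a},\ma{m})\ll X^{\frac14}+
\sum_{\substack{\vv\in\sfl(\ma{am})\\ 0<|\vv|\leq X^{3/4}}}\frac X{|\vv|}.
$$
The sum of $1/|\vv|$ over integer vectors with $0<|\vv|\leq X^{\frac34}$ is
$O(X^{\frac34})$, and the three lines on which $C$ vanishes contribute
$O(\log X)$ to it. Lemma \ref{l:count} therefore gives
\begin{equation}\label{eq:E}
\begin{split}
E(X)&\ll X^{\frac14}\cdot X^{\frac32+\ve}
+X\sum_{0<|\vv|\leq X^{3/4}}\frac{N(\vv)}{|\vv|}\\
&\ll X^{\frac74+\ve}+X^{1+\ve}\big(X^{\frac34}+X^{\frac12}\log X\big)
\ll X^{\frac74+\ve}.
\end{split}
\end{equation}

\section{Theorem \ref{t:1}: main term}\label{s:main}

The evaluation of $I(X)$ rests on the following formula.

\begin{lem}\label{l:M}
There is a polynomial $P\in\RR[z_1,z_2,z_3]$, of degree one in each variable,
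such that for $0<\theta<1$ and all $t_1,t_2,t_3>0$ we have
$$
M(\ma{t})=P(\log t_1,\log t_2,\log t_3)
+O_\theta\Big(\sum_{i=1}^3t_i^{-\frac\theta2}\prod_{j=1}^3(1+|\log t_j|)\Big).
$$
The coefficient $c_0$ of $z_1z_2z_3$ in $P$ is positive.
\end{lem}

Let us grant this for the moment and finish the proof of Theorem \ref{t:1}.
Substitute $\x=X\ma{u}$ in $I(X)$. Every positive power of
$|\log|L_j(\ma{u})||$ is integrable over $[0,1]^2$, as is
$|L_i(\ma{u})|^{-\theta}$. So by H\"older's inequality all the integrals that
arise converge, and the error term of Lemma \ref{l:M} contributes
$O_\theta(X^{2-\frac\theta2}(\log X)^3)$. The polynomial contributes
$$
X^2\int_{[0,1]^2}P\big(\log X+\log|L_1(\ma{u})|,\ldots,
\log X+\log|L_3(\ma{u})|\big)\dd\ma{u},
$$
and this integral is a cubic in $\log X$ with leading coefficient $c_0$.
Taking $\theta$ close to $1$, we find that
\begin{equation}\label{eq:I}
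I(X)=\sum_{i=0}^3c_iX^2(\log X)^{3-i}+O(X^{\frac32+\ve}).
\end{equation}
Theorem \ref{t:1} follows from \eqref{eq:split}, \eqref{eq:E} and
\eqref{eq:I}.

To prove Lemma \ref{l:M} we introduce the group
$$
G=\Big\{\bal\in(\QQ/\ZZ)^3:
\sum_{i=1}^3\alpha_iL_i(\x)=0\text{ for all }\x\in\ZZ^2\Big\}.
$$
Given $\bal\in G$ and $\ma{a}\in\NN^3$, let $q_i$ be the order of $\alpha_i$
and put $k_i=[a_i,q_i]$. When $g(\ma{a})\neq0$ the $a_i$ are square-free, so
that
\begin{equation}\label{eq:k}
\frac1{k_i}=\frac1{q_i}\prod_{p\mid a_i}z_{i,p},
\qquad\text{where}\quad
z_{i,p}=\begin{cases}1,&\text{if $p\mid q_i$,}\\
1/p,&\text{if $p\nmid q_i$.}\end{cases}
\end{equation}

\begin{lem}\label{l:conv}
If $s_1,s_2,s_3\in[0,1]$ and $s=s_1+s_2+s_3>2$, then
$$
\sum_{\bal\in G}\sum_{\ma{a}\in\NN^3}
\frac{|g(\ma{a})|}{k_1^{s_1}k_2^{s_2}k_3^{s_3}}<\infty.
$$
\end{lem}

\begin{proof}
By \eqref{eq:k} the inner sum is $\prod_iq_i^{-s_i}$ times an Euler product.
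Every factor of this product is at most $6$. Those with $p\nmid q_1q_2q_3$ are
at most $1+5p^{1-s}$, because $s_i+s_j\geq s-1$ for $i\neq j$. The inner sum
is therefore $O_s(6^{\omega(q_1q_2q_3)}\prod_iq_i^{-s_i})$, where $\omega$
counts distinct prime factors.

If one coordinate of $\bal\in G$ vanishes, then $\Delta\bal=\ma{0}$ by
Cramer's rule. Applied to $q_i\bal$, this shows that $q_j\mid\Delta q_i$ for
all $\bal\in G$ and all $i,j$. Applied to differences, it shows that at most
$\Delta^2$ elements of $G$ share a first coordinate, so that at most
$\Delta^2q$ of them have $q_1=q$. Hence the double sum is
$\ll_s\sum_{q\geq1}6^{\omega(q)}q^{1-s}$. This converges, since
$6^{\omega(q)}\leq\tau(q)^3$ and $s>2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:M}]
The indicator function of $\sfl(\ma{h})$ on $\ZZ^2$ is
$$
\frac1{h_1h_2h_3}\sum_{\substack{\bal\in(\QQ/\ZZ)^3\\ h_i\alpha_i=0}}
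e\Big(\sum_{i=1}^3\alpha_iL_i(\x)\Big).
$$
On averaging over $\x$ modulo $h_1h_2h_3$, only the terms with $\bal\in G$
survive. Thus
$$
\frac1{\det\sfl(\ma{h})}=
\frac{\#\{\bal\in G: q_i\mid h_i\text{ for }i=1,2,3\}}{h_1h_2h_3}.
$$
Insert this into $M(\ma{t})$, with $\ma{h}=\ma{am}$. For fixed $\bal$ and
$\ma{a}$, each $h_i$ runs independently over the multiples of $k_i$ up to
$\sqrt{a_it_i}$. Writing $H(y)=\sum_{1\leq m\leq y}1/m$, we obtain
$$
M(\ma{t})=\sum_{\bal\in G}\sum_{\ma{a}\in\NN^3}
\frac{g(\ma{a})}{k_1k_2k_3}\prod_{i=1}^32H(y_i),
\qquad y_i=\frac{\sqrt{a_it_i}}{k_i}.
$$

We have $H(y)=\log y+\gamma+O_\theta(y^{-\theta})$ for all $y>0$. For $y<1$
this holds because $H(y)=0$. Replacing each $H(y_i)$ by $\log y_i+\gamma$
turns $M(\ma{t})$ into $P(\log t_1,\log t_2,\log t_3)$, where
$$
P(\ma{z})=\sum_{\bal\in G}\sum_{\ma{a}\in\NN^3}
\frac{g(\ma{a})}{k_1k_2k_3}
\prod_{i=1}^3\Big(z_i+2\gamma+\log\frac{a_i}{k_i^2}\Big).
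$$
The series for the coefficients converge absolutely, by Lemma \ref{l:conv}
with all $s_i=\frac34$. To bound the error, put $\delta=\frac13(1-\theta)$ and
note that $\sqrt{t_j}/k_j\leq y_j\leq\sqrt{t_j}$. Both $H(y_j)$ and
$\log y_j+\gamma$ are therefore $O_\theta(k_j^\delta(1+|\log t_j|))$. If we
replace the factors one at a time, the $i$th replacement costs
$$
\ll_\theta t_i^{-\frac\theta2}\prod_{j\neq i}(1+|\log t_j|)
\sum_{\bal\in G}\sum_{\ma{a}\in\NN^3}
\frac{|g(\ma{a})|}{k_i^{1-\theta}\prod_{j\neq i}k_j^{1-\delta}}.
$$
The exponents in the denominator add up to $2+\delta$, so Lemma \ref{l:conv}
gives the stated error term.

Finally, \eqref{eq:k} shows that
$$
c_0=\sum_{\bal\in G}\frac1{q_1q_2q_3}\prod_pF(z_{1,p},z_{2,p},z_{3,p}).
$$
Now $F$ has degree one in each variable and takes only the values $0$ and $1$
at the vertices of $[0,1]^3$. It is thus non-negative on this cube, and we
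may discard all $\bal\neq\ma{0}$ to get
\[
c_0\geq\prod_p\Big(1-\frac3{p^2}+\frac2{p^3}\Big)>0.\qedhere
\]
\end{proof}

The proof of Theorem \ref{t:1} is now complete.

\section{Lattice points in polygons}\label{s:sharp}

We turn to Theorem \ref{t:2}. By \eqref{eq:split} and \eqref{eq:I} it is
enough to show that $E(X)\ll X^{\frac32+\ve}$, and for this we replace
Lemma~\ref{l:lattice} by Poisson summation. The use of the divergence theorem
to bound the Fourier transform of a polygon is standard; see \cite{DLR}, for
example. Let $\cL=\{x_1,x_2,L_1,L_2,L_3\}$.

\begin{lem}\label{l:poisson}
Let $(\ma{a},\ma{m})\in\cA$, and write $\sfl=\sfl(\ma{am})$ and $D=\det\sfl$.
Then
$$
E(\ma{a},\ma{m})\ll1+\sum_{\ell\in\cL}
\sum_{\substack{\vv\in\sfl\\ 0<|\vv|\leq X^9}}
\frac1{|\vv|}\min\Big\{X,\frac D{|\ell(\vv)|}\Big\},
$$
where the minimum is $X$ if $\ell(\vv)=0$.
\end{lem}

\begin{proof}
Let $\cR$ be one of the $64$ sets making up $W_{\ma{a},\ma{m}}$. It is an
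intersection of seven half-planes, each bounded by a level line of some
$\ell\in\cL$. Moving these lines outwards or inwards through a distance $1/X$
gives convex polygons $\cR^+$ and $\cR^-$ in $[-1,X+1]^2$, possibly degenerate
or empty. Seven strips of width $2/X$ cover $\cR^+\setminus\cR^-$, so
$\vol(\cR^\pm)=\vol(\cR)+O(1)$.

Fix a smooth function $\phi\geq0$ of integral $1$, supported in the open unit
disc, and let $f^\pm$ be the convolution of $1_{\cR^\pm}$ with
$X^2\phi(X\x)$. Then $f^-\leq1_\cR\leq f^+$. The dual lattice of $\sfl$
consists of the vectors $\bxi=(-v_2,v_1)/D$ with $\vv\in\sfl$, and Poisson
summation gives
$$
\sum_{\x\in\sfl}f^\pm(\x)=\frac1D\sum_{\vv\in\sfl}
\widehat{1}_{\cR^\pm}(\bxi)\,\widehat\phi(\bxi/X).
$$
The term $\vv=\ma{0}$ is $\vol(\cR)/D+O(1)$.

For $\vv\neq\ma{0}$ the divergence theorem yields
$$
|\widehat{1}_{\cR^\pm}(\bxi)|\leq\frac1{2\pi|\bxi|}\sum_{S}
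\Big|\int_Se(-\bxi\cdot\x)\dd s\Big|,
$$
where $S$ runs over the edges of $\cR^\pm$ and $s$ is arc length. If $S$ lies
on a level line of $\ell$ and has unit direction $\ma{u}$, then
$|\bxi\cdot\ma{u}|\gg|\ell(\vv)|/D$. Since $S$ has length $O(X)$, it follows
that
$$
\frac1D\widehat{1}_{\cR^\pm}(\bxi)\ll\frac1{|\vv|}
\sum_{\ell\in\cL}\min\Big\{X,\frac D{|\ell(\vv)|}\Big\}.
$$
Moreover $\widehat\phi(\bxi/X)\ll\min\{1,(XD/|\vv|)^2\}$, and
$D\leq\prod_ia_im_i\ll X^3$. So the vectors with $|\vv|>X^9$ contribute
$\ll X^3D^2\sum_{|\vv|>X^9}|\vv|^{-3}\ll1$, and the lemma follows.
\end{proof}

We also need a better bound for $D$. Let $b=[a_1,a_2,a_3]$. This number is
square-free and each of its prime factors divides two of the $a_i$, so
$b^2\leq a_1a_2a_3$. The lattice $\sfl(\ma{a})$ contains $b\ZZ^2$, and
$\sfl(\ma{am})$ has index at most $m_1m_2m_3$ in $\sfl(\ma{a})$. Hence
$$
D\leq b^2m_1m_2m_3\leq\frac{b^2(BX)^{\frac32}}{\sqrt{a_1a_2a_3}}
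\leq b(BX)^{\frac32}.
$$
If $\vv\in\sfl(\ma{am})$ is non-zero, then each prime factor of $b$ divides
two of the $L_i(\vv)$, and so it divides $\Delta v_1$ and $\Delta v_2$. Thus
$D\ll X^{\frac32}\gcd(v_1,v_2)$. Lemmas \ref{l:count} and \ref{l:poisson} now
give
$$
E(X)\ll X^{\frac32+\ve}+\sum_{\ell\in\cL}\sum_{0<|\vv|\leq X^9}
\frac{N(\vv)}{|\vv|}
\min\Big\{X,\frac{X^{\frac32}\gcd(v_1,v_2)}{|\ell(\vv)|}\Big\}.
$$

The vectors at which some form in $\cL$ vanishes lie on at most five lines.
For these we bound the minimum by $X$ and use $N(\vv)\ll X^{\frac12+\ve}$,
which gives a contribution $O(X^{\frac32+\ve})$. For all other vectors
$N(\vv)\ll X^\ve$. Writing $\vv=n\ma{u}$ with $n=\gcd(v_1,v_2)$, we see that
they contribute
$$
\ll X^{\frac32+\ve}\sum_{\ell\in\cL}\sum_{n\leq X^9}\frac1n
\sum_{\substack{\ma{u}\in\ZZ^2,\ |\ma{u}|\leq X^9\\ \ell(\ma{u})\neq0}}
\frac1{|\ma{u}||\ell(\ma{u})|}.
$$
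Choose $j$ so that $\ell$ is not proportional to $x_j$. Then $\ma{u}$ is
determined by the integers $u_j$ and $\ell(\ma{u})$, and
$|\ma{u}|\geq\max\{1,|u_j|\}$. The innermost sum is therefore
$O((\log X)^2)$. Hence $E(X)\ll X^{\frac32+\ve}$, which proves
Theorem~\ref{t:2}.

\end{document}
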